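\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\A}[1]{\mathcal{#1}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\pow}{\mathscr{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\sm}{\setminus}
\newcommand{\rs}{\mathord{\upharpoonright}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\TA}{\mathrm{TA}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\Fin}{\mathrm{Fin}}

\title[Reduced products of UHF algebras]{Reduced products of UHF algebras under Todor\v cevi\'c's Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

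\begin{document}

\begin{abstract}
  McKenney proved from Todor\v cevi\'c's Axiom and Martin's Axiom that any isomorphism
  \[
    \prod \A{A}_n / \bigoplus \A{A}_n \simeq \prod \A{B}_n / \bigoplus \A{B}_n
  \]
  between reduced products of separable, unital UHF algebras has a Borel graph.  We give a short proof which does not use Martin's Axiom, and which applies to all separable, unital C*-algebras without nontrivial central projections.  Once the action on central projections is known, arbitrary representatives of the values of the isomorphism form a coherent family, and a single open coloring uniformizes it.  The required theorem on automorphisms of $\pow(\NN)/\Fin$, which earlier proofs quote, is proved here as well.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Given unital C*-algebras $\A{A}_n$ ($n\in\NN$), let $\prod\A{A}_n$ be the algebra of bounded sequences $a$ with $a(n)\in\A{A}_n$, and let $\bigoplus\A{A}_n$ be the ideal of those with $\norm{a(n)}\to 0$.  The first is the multiplier algebra of the second, so the \emph{reduced product} $\prod\A{A}_n/\bigoplus\A{A}_n$ is a corona algebra.  All quotient maps onto reduced products will be written $\pi$.

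Which isomorphisms exist between corona algebras depends on set theory.  Under the Continuum Hypothesis, $\ell^\infty/c_0$ has automorphisms not induced by any map of $\NN$, and the Calkin algebra has outer automorphisms (\cite{Rudin}, \cite{Phillips-Weaver}).  Forcing axioms exclude both (\cite{Shelah-Steprans}, \cite{Velickovic}, \cite{Farah.CO}).  Coskey and Farah (\cite{Coskey-Farah}) conjectured that forcing axioms make all automorphisms of coronas of separable C*-algebras trivial, in a sense which for reduced products reads as follows.

\begin{defn}
  An isomorphism $\vp : \prod\A{A}_n/\bigoplus\A{A}_n\to\prod\A{B}_n/\bigoplus\A{B}_n$ is \emph{trivial} if
  \[
    \Gamma_\vp = \Big\{(a,b)\in \Big(\prod\A{A}_n\Big)_1\times\Big(\prod\A{B}_n\Big)_1 : \vp(\pi(a)) = \pi(b)\Big\}
  \]
  is Borel for the strict topologies on the two unit balls.
\end{defn}

The main theorem of McKenney's paper~\cite{McKenney} says that Todor\v cevi\'c's Axiom ($\TA$, also called $\mathrm{OCA}$) and Martin's Axiom ($\MA$) together make $\vp$ trivial whenever the factors are separable, unital UHF algebras.  UHF algebras are simple, so that theorem is contained in the following one.

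\begin{thm}
  \label{main.borel}
  Assume $\TA$.  Let $\A{A}_n$ and $\A{B}_n$ ($n\in\NN$) be nonzero, separable, unital C*-algebras whose only central projections are $0$ and $1$.  Then $\Gamma_\vp$ is Borel for every isomorphism
  \[
    \vp : \prod\A{A}_n/\bigoplus\A{A}_n\to\prod\A{B}_n/\bigoplus\A{B}_n .
  \]
\end{thm}

McKenney constructs $*$-homomorphic lifts on reduced products of finite-dimensional subalgebras, using Ulam stability, measurable selection, several colorings and $\MA$, and then patches them together.  (These algebraic lifts are further results of~\cite{McKenney}, which we neither use nor reprove.)  The Coskey--Farah conjecture was later proved from $\TA+\MA$ by Vignati (\cite{Vignati}), following~\cite{McKenney-Vignati}.  The shortest route to McKenney's theorem that we know in the literature is the metric lifting theorem of De Bondt and Vignati (\cite{DV}), which builds on their work with Farah (\cite{DFV}).  Its proof has three stages.  For finite factors, a coloring and a fragment of $\MA$ give coordinatewise lifts on the members of a nonmeager ideal.  A second coloring uniformizes these lifts.  A third coloring, with $\mathfrak{b}>\aleph_1$, passes from finite to separable factors.

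Our observation is that the first and third stages can be omitted.  We index the coherent family by graphs of partial functions $\NN\to\NN$, instead of by sets of coordinates.  Such a graph codes a single element of $\prod\A{A}_n$, and a local lift is then just a representative of the image of that element, so there is nothing to construct.  What is needed is a uniformization theorem which covers this index set.  Here is one; the terms are defined in Section~\ref{subsec:coherent}.

\begin{thm}
  \label{main.unif}
  Assume $\TA$.  Every coherent family of functions into a separable metric space, indexed by a rich family of sets, has a uniformization.
\end{thm}

The proof is a streamlined form of the second stage above, and its two devices are borrowed.  The coloring in Claim~\ref{bounded} is a special case of the derivation of $\mathrm{OCA}^{\#}$ from $\TA$ in~\cite[Theorem~3.3]{DFV}, which adapts an argument of Moore (\cite[\S5]{Moore}); compare also~\cite[Proposition~3.7]{DFV}.  Claim~\ref{approx} is a version of what is called Biba's trick in~\cite{Farah.Biba}.  What we add is the richness condition and its application to graphs of functions.

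Both~\cite{McKenney} and~\cite{DV} also quote the following theorem, due to Veli\v ckovi\'c (\cite{Velickovic}) under $\TA+\MA$, and to De Bondt, Farah and Vignati (\cite[Theorem~1]{DFV}) under $\TA$.

\begin{thm}
  \label{main.central}
  Assume $\TA$.  For every automorphism $\theta$ of $\pow(\NN)/\Fin$ there is $e:\NN\to\NN$ such that $S\mapsto e[S]$ lifts $\theta$.
\end{thm}

Section~\ref{sec:preliminaries} collects definitions and standard facts.  Theorem~\ref{main.unif} is proved in Section~\ref{sec:coherent-families}, and Theorem~\ref{main.borel} in Section~\ref{sec:isomorphisms}.  A reader willing to quote Theorem~\ref{main.central} may stop there.  So that no rigidity theorem is left as a black box, Section~\ref{sec:central} proves Theorem~\ref{main.central}, again with the help of Theorem~\ref{main.unif}.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Set theory}

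A natural number is the set of its predecessors.  Subsets of $\NN$ are identified with their characteristic functions, which gives $\pow(\NN)$ the Cantor topology.  The set of subsets of $X$ of size $k$ is $[X]^k$, and $=^*$ and $\subseteq^*$ denote equality and inclusion modulo finite sets.  Our only assumption beyond ZFC is $\TA$ (\cite{Todorcevic}):
\begin{quote}
  If $X$ is separable and metrizable, $K_0\subseteq[X]^2$ is open, and $K_1$ is its complement, then $X$ has an uncountable $K_0$-homogeneous subset or is a union of countably many $K_1$-homogeneous sets.
\end{quote}
Here $H$ is \emph{$K_i$-homogeneous} if $[H]^2\subseteq K_i$.  We also use the Baire category theorem and, in Section~\ref{sec:central}, the Banach category theorem in the following form.

\begin{fact}[see {\cite[Theorem~8.29]{Kechris}}]
  \label{banach}
  If $Z$ is a nonmeager subset of a topological space, then there is a nonempty open set $W$ such that $Z\cap W'$ is nonmeager for every nonempty open $W'\subseteq W$.
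\end{fact}

\subsection{Richness and coherence}
\label{subsec:coherent}

Let $I$ be a countably infinite set, and let $\X\subseteq\pow(I)$ be nonempty and closed under taking subsets.

\begin{defn}
  The family $\X$ is \emph{rich} if there are positive integers $c_k$ ($k\in\NN$) with the following property: whenever $u_k\in\X$ and $|u_k|\ge c_k$ for all $k$, some member of $\X$ meets every $u_k$.
\end{defn}

The main example is the family of all partial functions $\NN\to\NN$, viewed as subsets of $\NN\times\NN$.  It is rich with $c_k=k+1$, since one can recursively pick a point from each $u_k$ without repeating a first coordinate.

\begin{defn}
  Let $(Y,d)$ be a nonempty metric space.  A family of functions $f_x:x\to Y$ ($x\in\X$) is \emph{coherent} if
  \[
    D_\e(x,y)=\{i\in x\cap y : d(f_x(i),f_y(i))>\e\}
  \]
  is finite for all $x,y\in\X$ and $\e>0$.  A function $h:I\to Y$ is an \emph{$\e$-uniformization} if for each $x\in\X$ we have $d(f_x(i),h(i))\le\e$ for all but finitely many $i\in x$.  It is a \emph{uniformization} if this holds for every $\e>0$.
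\end{defn}

Call $Z\subseteq\X$ \emph{hitting} if, given countably many infinite members of $\X$, some member of $Z$ has infinite intersection with each of them.  (This is the usual notion of an $\omega$-hitting family, relativized to $\X$.)  Clearly a countable union of non-hitting sets is non-hitting.  If $\X$ is rich then $\X$ itself is hitting: given infinite $w_m\in\X$, let $u_k$ ($k\in\NN$) list all cofinite subsets of all the $w_m$.

\subsection{Reduced products}

The coordinate maps $a\mapsto a(n)$ on $\prod\A{A}_n$ are strict-to-norm continuous, being given by multiplication by $1_{\A{A}_n}\in\bigoplus\A{A}_m$.  We need nothing else about the strict topology.  For $S\subseteq\NN$, let $p_S$ be the image under $\pi$ of the sequence equal to $1$ on $S$ and to $0$ elsewhere.  The following is well known.

\begin{prop}
  \label{center}
  If the $\A{A}_n$ are as in Theorem~\ref{main.borel}, then $S\mapsto p_S$ induces an isomorphism of $\pow(\NN)/\Fin$ onto the Boolean algebra of central projections of $\prod\A{A}_n/\bigoplus\A{A}_n$.
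\end{prop}
\begin{proof}
  Only surjectivity needs proof.  By functional calculus, a projection $p$ in the reduced product is represented by a sequence of projections $q_n$.  If $q_n\ne0,1$, then $q_n$ is not central, so $q_n\A{A}_n(1-q_n)$ contains some $v_n$ of norm one, and $q_nv_n-v_nq_n=v_n$.  When $p$ is central, this can happen for only finitely many $n$.
\end{proof}

\section{Coherent families of functions}
\label{sec:coherent-families}

\begin{proof}[Proof of Theorem~\ref{main.unif}]
  We may take $I=\NN$.  Let $c_k$ ($k\in\NN$) witness that $\X$ is rich, and let $f_x:x\to Y$ ($x\in\X$) be coherent, with $Y$ separable.  Extend each $f_x$ to $\NN$ by giving it a new, isolated value $*$ off $x$.  Identifying $x$ with this element of $(Y\sqcup\{*\})^\NN$ makes $\X$ a separable metrizable space.  Fix $\e>0$ and write $D=D_\e$.  For each $i$, the condition $i\in D(x,y)$ is open in $(x,y)$.

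  \begin{claim}
    \label{bounded}
    $\X$ is a countable union of sets $Z$ such that $|D(x,y)|$ is bounded on $Z\times Z$.
  \end{claim}
  \begin{proof}
    Let $N_l=\max\{c_k:k<2^{l+1}\}$, and consider the product of countable discrete spaces
    \[
      P=\prod_{l\in\NN}\big(2\times[\NN]^{N_l}\big).
    \]
    We write its points as $(\alpha,u)$, with $\alpha\in2^\NN$ and $u_l\in[\NN]^{N_l}$.  Color pairs from $\X\times P$ by putting $\{(x,\alpha,u),(y,\beta,v)\}$ in $K_0$ when $\alpha\ne\beta$ and, for the least $l$ with $\alpha(l)\ne\beta(l)$,
    \[
      u_l=v_l\subseteq D(x,y).
    \]
    Then $K_0$ is open.

    Suppose that $H$ is uncountable and $K_0$-homogeneous.  Say that $(x,\alpha,u)$ \emph{passes through} a finite binary sequence $s$ if $\alpha$ extends $s$, and that $s$ \emph{splits} if members of $H$ pass through both $s^\frown0$ and $s^\frown1$.  Let $s$ split and have length $l$.  Every member of $H$ through $s^\frown0$ forms a $K_0$-pair with every member through $s^\frown1$.  Hence all members through $s$ have the same $u_l$.  Call this set $w_s$; it belongs to $\X$, being a subset of a member of $\X$.  List the splitting sequences in order of length.  If $s$ is the $k$th one then $k<2^{|s|+1}$, so $|w_s|\ge c_k$.  By richness, some $z\in\X$ meets every $w_s$.  Therefore
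    \begin{equation}
      \label{meets}
      z\cap D(x,y)\ne\emptyset\quad\text{for all distinct }(x,\alpha,u),(y,\beta,v)\in H.
    \end{equation}

    On the other hand, by coherence each $(x,\alpha,u)\in H$ has an $m$ with $D_{\e/2}(x,z)\subseteq m$.  As $H$ is uncountable and $Y$ is separable, two distinct members $(x,\alpha,u)$ and $(y,\beta,v)$ have the same $m$ and satisfy $d(f_x(i),f_y(i))\le\e$ for all $i\in x\cap y\cap m$.  Then $D(x,y)$ has no point below $m$, and by the triangle inequality it has no point in $z\sm m$.  This contradicts~\eqref{meets}.

    So by $\TA$, $\X\times P$ is a union of $K_1$-homogeneous sets $H_k$ ($k\in\NN$).  For each finite initial segment $t$ of a point of $P$, let $Z_{k,t}$ be the set of $x$ for which $\{p\in P:(x,p)\in H_k\}$ is dense among the extensions of $t$.  By the Baire category theorem, these countably many sets cover $\X$.  Let $t$ have length $l$, and let $x,y\in Z_{k,t}$.  If $D(x,y)$ had a subset $w$ of size $N_l$, we could find $(x,p),(y,q)\in H_k$ with $p$ extending $t^\frown(0,w)$ and $q$ extending $t^\frown(1,w)$, and this pair would be in $K_0$.  Thus $|D(x,y)|<N_l$.
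  \end{proof}

  \begin{claim}
    \label{approx}
    There is a $2\e$-uniformization.
  \end{claim}
  \begin{proof}
    One of the sets $Z$ from Claim~\ref{bounded} is hitting.  By second countability, the union of its relatively open non-hitting subsets is non-hitting.  After removing that union, $Z$ is nonempty and all of its nonempty relatively open subsets are hitting.

    Choose $x_0,y_0\in Z$ so that $E=D(x_0,y_0)$ has the largest possible size.  There are open neighborhoods $U$ of $x_0$ and $V$ of $y_0$ in $Z$ such that $D(x,y)\supseteq E$, and hence $D(x,y)=E$, for all $x\in U$ and $y\in V$.  For $i\in\bigcup V$, put $h(i)=f_y(i)$ for some $y\in V$ containing $i$.  Define $h$ arbitrarily elsewhere.

    Suppose that for some $z\in\X$ the set $w=\{i\in z:d(f_z(i),h(i))>2\e\}$ is infinite.  Since $V$ is hitting, $w'=w\cap\bigcup V$ is infinite.  Since $U$ is hitting, $x\cap w'$ is infinite for some $x\in U$.  Each $i\in(x\cap w')\sm E$ satisfies $d(f_x(i),h(i))\le\e$, and so belongs to $D(x,z)$.  This contradicts coherence.
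  \end{proof}

  As $\e$ was arbitrary, there is a $2^{-k}$-uniformization $h_k$ for each $k$.  Given $i$, take the largest $k\le i$ for which the closed balls of radius $2^{-l}$ about $h_l(i)$ ($l\le k$) have a common point, and let $h(i)$ be such a point.  Now fix any $x\in\X$ and $k\in\NN$.  For all but finitely many $i\in x$, we have $i\ge k$ and $f_x(i)$ lies in each of the balls with $l\le k$.  Then $h(i)$ lies in them too, and $d(f_x(i),h(i))\le2^{1-k}$.  So $h$ is a uniformization.
\end{proof}

\section{Isomorphisms under Todor\v cevi\'c's Axiom}
\label{sec:isomorphisms}

\begin{proof}[Proof of Theorem~\ref{main.borel}]
  By Proposition~\ref{center} and Theorem~\ref{main.central}, there is $e:\NN\to\NN$ with $\vp(p_S)=p_{e[S]}$ for all $S\subseteq\NN$.  Since $\vp$ is injective and unital, $e$ is finite-to-one and has cofinite range.

  Let $t_{n,j}$ ($j\in\NN$) be dense in the unit ball of $\A{A}_n$, and let $\X$ be the rich family of partial functions $\NN\to\NN$.  For $x\in\X$, put $a_x(n)=t_{n,x(n)}$ on the domain of $x$ and $a_x(n)=0$ elsewhere.  Choose any $b_x\in\prod\B_n$ with $\pi(b_x)=\vp(\pi(a_x))$.  Regard each $\A{B}_m$ as a subset of the separable space $Y=\bigoplus\A{B}_m$, and define $f_x:x\to Y$ by
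  \[
    f_x(n,x(n))=b_x(e(n)).
  \]
  If $x,y\in\X$ and $S$ is the domain of $x\cap y$, then $p_S\pi(a_x-a_y)=0$.  Applying $\vp$ gives $p_{e[S]}\pi(b_x-b_y)=0$.  As $e$ is finite-to-one, this shows that the family is coherent.  Let $h:\NN\times\NN\to Y$ be a uniformization, given by Theorem~\ref{main.unif}.

  For $a\in(\prod\A{A}_n)_1$, let $\xi_a(n)$ be the least $j$ with $\norm{a(n)-t_{n,j}}<2^{-n}$.  Then $\pi(a)=\pi(a_{\xi_a})$, so $\vp(\pi(a))=\pi(b_{\xi_a})$.  Moreover, $\norm{b_{\xi_a}(e(n))-h(n,\xi_a(n))}\to0$.  Since $e$ is finite-to-one with cofinite range, for $b\in(\prod\A{B}_n)_1$ we get
  \[
    (a,b)\in\Gamma_\vp\iff\lim_n\norm{b(e(n))-h(n,\xi_a(n))}=0.
  \]
  Each map $a\mapsto\xi_a(n)\in\NN$ is Borel, and each map $b\mapsto b(e(n))$ is continuous.  Hence the right-hand side is a Borel condition.
\end{proof}

\section{Central automorphisms}
\label{sec:central}

It remains to prove Theorem~\ref{main.central}.  Assume $\TA$, and fix a function $F:\pow(\NN)\to\pow(\NN)$ lifting an automorphism $\theta$ of $\pow(\NN)/\Fin$.  Note that $F(x)$ is infinite exactly when $x$ is.  Define two families of subsets of $\NN$:
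\begin{itemize}
  \item $a\in\I$ if there is $e_a:a\to\NN$ with $F(x)=^*e_a[x]$ for all $x\subseteq a$;
  \item $a\in\I_\sigma$ if there is a countable set $G$ of continuous maps $\pow(a)\to\pow(\NN)$ such that each $x\subseteq a$ satisfies $F(x)=^*g(x)$ for some $g\in G$.
\end{itemize}
Both are ideals containing the finite sets, because $F(x)=^*F(x\cap a)\cup F(x\sm a)$.  We will show that $\I$ is rich.  The two lemmas needed for this are essentially known (\cite{Velickovic}, \cite[Chapter~3]{Farah.AQ}).  The first is proved by Veli\v ckovi\'c's coloring argument, which is also used in~\cite[\S4]{McKenney}.  For the second we give a direct category argument.

\begin{lemma}
  \label{trees}
  Let $J_s$ ($s\in2^{<\omega}$) be pairwise disjoint finite subsets of $\NN$, and put $T_\alpha=\bigcup_lJ_{\alpha\rs l}$ for $\alpha\in2^\NN$.  Then $T_\alpha\in\I_\sigma$ for some $\alpha$.
\end{lemma}
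\begin{proof}
  Let $X$ be the set of triples $(\alpha,a,x)$ with $x\subseteq a\subseteq T_\alpha$, topologized by identifying each with $(\alpha,a,x,F(a),F(x))\in(2^\NN)^5$.  Put $\{(\alpha,a,x),(\beta,b,y)\}$ in $K_0$ when
  \[
    \alpha\ne\beta,\qquad x\cap b=y\cap a,\qquad\text{and}\qquad(F(x)\sd F(y))\cap F(a)\cap F(b)\ne\emptyset.
  \]
  This is open, since for $\alpha\ne\beta$ the set $T_\alpha\cap T_\beta$ is finite and locally constant in $(\alpha,\beta)$.

  Suppose $H$ is uncountable and $K_0$-homogeneous, and let $z$ be the union of the third coordinates of its members.  For $(\alpha,a,x)\in H$ we have $z\cap a=x$, so $F(x)$ agrees with $F(z)$ on $F(a)\sm m$ for some $m$.  Two members of $H$ have the same $m$ and the same $F(x)\cap m$, and they violate the last condition.  So by $\TA$, $X$ is a union of $K_1$-homogeneous sets $X_k$ ($k\in\NN$).

  For each $m$, choose a finite $E_m\subseteq X$ such that, for $k\le m$, every value of $(a\cap m,x\cap m,F(a)\cap m)$ attained on $X_k$ is attained on $E_m\cap X_k$.  Fix an $\alpha$ which occurs in no $E_m$.  Choose $0=m_0<m_1<\cdots$ so that $T_\alpha\cap T_\beta\subseteq m_{i+1}$ for every $\beta$ occurring in $E_{m_i}$.  Split $T_\alpha$ into two sets, according to the parity of the $i$ for which a point lies in $[m_i,m_{i+1})$.  Let $a$ be either of them; it suffices to show that $a\in\I_\sigma$.

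  The sets $P_k=\{x\subseteq a:(\alpha,a,x)\in X_k\}$ cover $\pow(a)$.  Suppose that $m_i\ge k$, that $a$ misses $[m_i,m_{i+1})$, and that $x,x'\in P_k$ agree below $m_i$.  Take $(\beta,b,y)\in E_{m_i}\cap X_k$ such that $b,y,F(b)$ agree with $a,x,F(a)$ below $m_i$.  Then $a\cap b\subseteq m_i$, so $x\cap b=y\cap a=x'\cap b$.  By $K_1$-homogeneity, $F(x)$ and $F(x')$ both agree with $F(y)$ on $F(a)\cap F(b)$, and this set includes $F(a)\cap m_i$.  There are arbitrarily large such $i$.  Hence, on $P_k$, each coordinate of the map $x\mapsto F(x)\cap F(a)$ depends on finitely many coordinates of $x$, and the map extends continuously from $P_k$ to $\pow(a)$.  These extensions witness that $a\in\I_\sigma$.
\end{proof}

\begin{lemma}
  \label{sigma->one}
  If $a\in\I_\sigma$ is partitioned into sets $a_j$ ($j\in\NN$), then some $a_j$ is in $\I$.
\end{lemma}
\begin{proof}
  Let $G$ witness that $a\in\I_\sigma$.  Let $\Omega$ be the space of pairs $(x,y)$ of disjoint subsets of $a$, in which a basic open set prescribes $x$ and $y$ on $\bigcup_{i<j}a_i$ for some $j$.  As a countable product of discrete spaces, $\Omega$ is completely metrizable, and its topology refines the Cantor topology.  For each $(x,y)\in\Omega$ there are $g_0,g_1,g_2\in G$ and $m\in\NN$ such that $F(x)=^*g_0(x)$ and
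  \begin{equation}
    \label{additive}
    g_0(x)(n)+g_1(y)(n)=g_2(x\cup y)(n)\qquad(n\ge m).
  \end{equation}
  Fix $g_0,g_1,g_2,m$ which work on a nonmeager set $Z$.  Take $W$ as in Fact~\ref{banach}.  We may assume that $W$ is basic, prescribing values $(x_0,y_0)$ on $\bigcup_{i<j}a_i$.  We show that $a_j\in\I$.

  By density and continuity, \eqref{additive} holds throughout $W$.  For $n\ge m$ and $v\subseteq\bigcup_{i\ge j}a_i$, apply it to $(x_0,y_0)$, $(x_0\cup v,y_0)$ and $(x_0,y_0\cup v)$.  This shows that adding $v$ to the argument changes each of $g_0(x_0)(n)$, $g_1(y_0)(n)$ and $g_2(x_0\cup y_0)(n)$ by the same amount $\mu_n(v)$.  By~\eqref{additive} again, $\mu_n$ is additive on disjoint sets.  It is also continuous in the Cantor topology, with range contained in $\{0,1\}$ or in $\{0,-1\}$.  So $\mu_n$ is zero or, up to sign, a point mass.  For those $n\in F(a_j)\sm m$ with $\mu_n\ne0$, let $r(n)$ be the point carrying this mass.  With $C=g_0(x_0)\cap F(a_j)$, we obtain
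  \begin{equation}
    \label{affine}
    F(x\cap a_j)=^*g_0(x)\cap F(a_j)=^*C\sd r^{-1}[x]\qquad((x,y)\in Z\cap W).
  \end{equation}

  The pairs in $Z\cap W$ with $x\cap a_j=\emptyset$ form a nonmeager set, and they satisfy $r^{-1}[x]=^*C$.  So one of the countably many closed sets $\{(x,y):r^{-1}[x]=C'\}$, where $C'=^*C$, has nonempty interior.  Since $r^{-1}[x]$ determines $x$ on the range of $r$, this range lies in $a_j\cup\dots\cup a_l$ for some $l\ge j$.  Every $v\subseteq a_j$ equals $x\cap(a_j\cup\dots\cup a_l)$ for some $(x,y)\in Z\cap W$, so~\eqref{affine} gives $F(v)=^*C\sd r^{-1}[v]$.  The case $v=\emptyset$ shows that $C$ is finite.  Thus
  \[
    F(v)=^*r^{-1}[v]\qquad(v\subseteq a_j).
  \]
  It follows that the fibers of $r$ over $a_j$ are finite, and that only finitely many are empty.  Only finitely many have two or more points.  Otherwise, picking one point from each such fiber would give a subset of $F(a_j)$ not almost equal to $F(v)$ for any $v\subseteq a_j$, although $\theta$ is an automorphism.  So for almost all $i\in a_j$ we may let $e_{a_j}(i)$ be the unique point of $r^{-1}[\{i\}]$, and any extension of this map to $a_j$ witnesses that $a_j\in\I$.
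\end{proof}

\begin{proof}[Proof of Theorem~\ref{main.central}]
  Let $u_k\subseteq\NN$ be any sets with $|u_k|\ge\sum_{l\le k}(l+1)2^l$.  Recursively choose pairwise disjoint sets $J_s\subseteq u_{|s|}$ of size $|s|+1$, and take $\alpha$ from Lemma~\ref{trees}.  Let $a_j$ consist of the $j$th elements (counting from $0$) of the sets $J_{\alpha\rs k}$ with $k\ge j$.  These sets partition $T_\alpha$, so by Lemma~\ref{sigma->one} some $a_j$ is in $\I$.  Adding finitely many points to it gives a member of $\I$ which meets every $u_k$.  Thus $\I$ is rich.  Taking the $u_k$ to be the tails of an infinite set, we also see that every infinite set has an infinite subset in $\I$.

  The functions $e_a$ ($a\in\I$) are finite-to-one.  If $e_a$ and $e_b$ differed at infinitely many points of $a\cap b$, we could therefore choose an infinite $x\subseteq a\cap b$ with $e_a[x]\cap e_b[x]=\emptyset$.  This is impossible, as both images are almost equal to $F(x)$.  So the family is coherent for the discrete metric on $\NN$.  By Theorem~\ref{main.unif}, some $e:\NN\to\NN$ almost agrees with every $e_a$.  In particular, $F(a)=^*e[a]$ for $a\in\I$.

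  Finally, let $x\subseteq\NN$.  If $e[x]\sm F(x)$ is infinite, choose an infinite $a\in\I$ inside $x\sm e^{-1}[F(x)]$.  Then $F(a)\subseteq^*F(x)$, while $e[a]$ misses $F(x)$, a contradiction.  If $F(x)\sm e[x]$ is infinite, it is almost equal to $F(y)$ for some infinite $y\subseteq x$; choose an infinite $a\in\I$ inside $y$.  Then $F(a)$ is almost disjoint from $e[x]\supseteq e[a]$, again a contradiction.  Hence $F(x)=^*e[x]$.
\end{proof}

\end{document}
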